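\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathrm{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Flo}{\mathbf{Flo}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Arr}{\mathbf{Arr}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\two}{\Rightarrow}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\sd}{sd}

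\title{Morse Complexes of Groups and Equivariant Homeomorphism Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yerolemou and Nanda showed that the development of a Morse complex of groups recovers a finite simplicial group action up to equivariant homotopy equivalence. We prove that it recovers the action up to equivariant PL homeomorphism whenever the matched pairs satisfy a local condition, which is automatic for locally linear actions on manifolds without boundary. This is a discrete and equivariant form of the homeomorphism theorem of Cohen, Jones and Segal. Without the local condition, the development still recovers the equivariant simple homotopy type. Both results allow infinite groups and need only one of the two original compatibility conditions.
\end{abstract}

\maketitle

\section{Introduction}

The critical points and flow lines of a Morse function form a category, and one may ask how much of the underlying space this category remembers. For a generic smooth gradient flow on a closed manifold, it remembers the homeomorphism type. For the combinatorial flows of Forman \cite{forman}, the known reconstruction theorems \cite{nanda,ntt,yn} give the homotopy type. Our aim is to close this gap, and to do so in the presence of a group action.

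\subsection*{Morse Complexes of Groups}
A regular action of a group $\G$ on a simplicial complex $X$ is encoded by a complex of groups $\F$ over $Y=X/\G$, which records the stabilisers of simplices and the maps between them \cite{bh}. An acyclic partial matching $\Sigma$ on $Y$ has a {\em flow category} $\Flo_\Sigma[Y]$, whose objects are the unmatched simplices and whose morphisms form posets of zigzags \cite{nanda}. Yerolemou and Nanda call $\Sigma$ {\em compatible} with $\F$ if, first, $\F$ sends each matched pair to an isomorphism and, second, $\F$ sends commuting triangles with a matched side to strictly commuting triangles. From such a matching they build a complex of groups $\M$ over $\Flo_\Sigma[Y]$, with a monomorphism $\Psi$ to the constant complex $\G$. Its {\em development} $\D(\M,\Psi)$ is a poset-enriched category with a $\G$-action. Writing $\Delta$ for the geometric nerve, their main result \cite[Theorem 8.1]{yn} reads as follows.

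\begin{theorem*}[A]
If $\G$ and $X$ are finite and $\Sigma$ is compatible with $\F$, then $|\Delta\D(\M,\Psi)|$ is $\G$-homotopy equivalent to $X$.
\end{theorem*}

\subsection*{Homeomorphism Type}
The smooth prototype has a stronger conclusion. It is due to Cohen, Jones and Segal \cite{cjs}; see \cite{cl} for the history of its proof.

\begin{theorem*}[B]
The topological category of critical points and broken flow lines of a Morse--Smale gradient flow on a closed manifold has classifying space homeomorphic to that manifold.
\end{theorem*}

A poset-enriched category $\C$ becomes a topological category once its morphism posets are realised, and we write $\BB\C$ for the resulting classifying space. One cannot expect $\BB\D(\M,\Psi)$ to be homeomorphic to $X$ in general, since a collapsible complex has a flow category with a single morphism. We will see that it is enough to impose a condition on the links of the matched simplices.

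\subsection*{This Paper}
Call a lift $(x>x')$ of a matched pair {\bf two-sided} if the link of $x'$ in $X$ is equivariantly a suspension, with the vertex $x\setminus x'$ as one of its poles (Definition \ref{def:two}). Our argument has three steps.
\begin{enumerate}
\item We show that the 1-morphisms of the development $\D$ form a poset $\Arr[\D]$ whose order complex triangulates $\BB\D$.
\item We adjoin a top and a bottom element to the face poset of $X$, and determine how the spaces of flow paths between these and the simplices change when one orbit of pairs is matched.
\item We identify the space of broken paths from top to bottom both with $X$ and with the order complex of $\Arr[\D]$.
\end{enumerate}
The outcome is the following.

\begin{theorem*}
Let a discrete group $\G$ act regularly on a simplicial complex $X$ with finite quotient $Y$. Let $\Sigma$ be an acyclic partial matching on $Y$ whose pairs are sent to isomorphisms by $\F$, and let $\D=\D(\M,\Psi)$. Then $\BB\D$ is $\G$-homeomorphic to $|\Arr[\D]|$ and $\G$-homotopy equivalent to $|\Delta\D|$. Moreover:
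\begin{enumerate}
\item $|\Arr[\D]|$ is $\G$-equivariantly simple homotopy equivalent to $X$;
\item if all lifted pairs are two-sided, then $|\Arr[\D]|$ is $\G$-equivariantly PL homeomorphic to $X$;
\item if $X$ is a PL manifold without boundary and the action is locally linear, then all lifted pairs are two-sided, whatever the choice of $\Sigma$.
\end{enumerate}
\end{theorem*}

Part (1) strengthens Theorem (A) in every case which that theorem covers, and removes both the finiteness of $\G$ and the second compatibility condition. Parts (2) and (3) show that $(\M,\Psi)$ determines a locally linear action up to equivariant PL homeomorphism. To our knowledge this is new even for the trivial group, where it says that {\em every discrete flow category of a closed PL manifold determines that manifold}. No transversality hypothesis is needed (see Corollary \ref{cor:ms}), but local linearity cannot be omitted, even for a finite group acting on a sphere. The proofs use neither Theorem (A) nor Theorem (B).

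\subsection*{Related Work}
Equivariant discrete Morse theory goes back to Freij \cite{freij}. Hem \cite{hem} described the morphism posets of the flow category and showed that, for simplicial complexes, their opposites are face posets of regular CW complexes; our Proposition \ref{prop:order} is a description of the same posets. Tamaki and Tanaka \cite{tt} stratified the classifying space of the flow category of \cite{ntt} by its critical cells. Benedetti \cite{benedetti} showed that a discrete Morse function on a PL manifold yields a handle decomposition with one handle for each critical simplex. The additional point here is that the abstract flow category determines how the pieces are glued. Recent results on smooth flow categories appear in \cite{cl,fourel}.

Several of our tools are borrowed. The spaces of paths for the empty matching resemble Sarkar's PL flow category of a poset \cite{sarkar}. Lemma \ref{lem:glue} is a combinatorial form of the handle cancellation of Jones, Lobb and Sch\"utz \cite{jls}. Twisted arrow categories already appear in \cite{cjs}, and the last step in the proof of part (1) adapts an argument of Barmak \cite{barmak}.

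\subsection*{Outline}
Section \ref{sec:cones} fixes conventions on equivariant PL topology. Sections \ref{sec:paths} and \ref{sec:mcog} describe flow categories and Morse complexes of groups in terms of paths, and Section \ref{sec:arr} compares the three classifying spaces. Two-sided pairs are studied in Section \ref{sec:two}, and the main geometric work is done in Section \ref{sec:cancel}. We prove the theorem in Section \ref{sec:main} and test its hypotheses in Section \ref{sec:ex}.

\section{Equivariant Cones}\label{sec:cones}

For a discrete group $\HH$, an {\bf $\HH$-complex} is a simplicial complex on which $\HH$ acts with finitely many orbits of simplices, each simplex being fixed pointwise by its stabiliser. Complexes carry the weak topology. An {\bf $\HH$-PL homeomorphism} is an equivariant homeomorphism which is simplicial for some invariant subdivisions. We use elementary PL topology as in \cite{rs}, making all choices of subdivision one orbit at a time. We write $I=[0,1]$ and $\sd$ for barycentric subdivision. The cone on the empty set is a point.

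A pair $(A,\partial A)$ of $\HH$-spaces is an {\bf $\HH$-cone} if the identity of $\partial A$ extends to an $\HH$-homeomorphism $A\cong\Cone(\partial A)$. Any pair $\HH$-homeomorphic to an $\HH$-cone is again one. So is the product of two $\HH$-cones, one of them compact, with boundary $\partial A\times B\cup A\times\partial B$. The same statements hold in the PL category.

Let $|Q|$ denote the order complex of a poset $Q$. For $p\in|Q|$, let $\min(p)\in Q$ be the least vertex of the smallest simplex containing $p$.

\begin{lemma}\label{lem:cone}
Let $Q$ be a $\G$-poset with finitely many orbits in which every $Q_{\le q}$ is finite. Let $Z$ be a $\G$-CW complex and $\pi:Z\to Q$ an equivariant function under which upward closed sets pull back to subcomplexes. If
\[
\big(Z(q),\partial Z(q)\big):=\big(\pi^{-1}(Q_{\ge q}),\pi^{-1}(Q_{>q})\big)
\]
is a $\G_q$-cone for every $q$, then $Z$ is $\G$-homeomorphic to $|Q|$. If $Z$ is a $\G$-complex and these cones are PL, then so is the homeomorphism.
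\end{lemma}
\begin{proof}
List the orbits by decreasing size of $Q_{\le q}$. Let $V$ be the union of an initial segment, and suppose we have a $\G$-homeomorphism $\pi^{-1}(V)\to|V|$ which carries $\pi$ to $\min$. For $q$ in the next orbit, it restricts to a $\G_q$-homeomorphism $\partial Z(q)\to|Q_{>q}|$. Coning gives $Z(q)\to|Q_{\ge q}|$, taking $\pi^{-1}(q)$ onto $\min^{-1}(q)$. The translates of this map extend the homeomorphism over $V\cup\G q$.
\end{proof}

An equivariant homotopy equivalence of $\HH$-complexes is {\bf simple} if it is equivariantly homotopic to a finite composite of equivariant elementary expansions and collapses. We use the following standard properties; see \cite{illman74} and \cite[\S4]{luck}.
\begin{enumerate}
\item[(S1)] Equivariant PL homeomorphisms are simple, as is the inclusion of the apex in a cone. If two of $f$, $f'$ and $f'\circ f$ are simple, then so is the third.
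\item[(S2)] If $\HH\le\G$ and $A_0\subset A$ is a simple inclusion of $\HH$-complexes, then attaching $\G\times_{\HH}A$ to a $\G$-complex along $\G\times_{\HH}A_0$ gives a simple inclusion.
\item[(S3)] Let $(A,A_0)$ and $(B,B_0)$ be pairs of $\HH$-complexes, one of them with trivial action. If either inclusion is simple, then so is $A_0\times B\cup A\times B_0\subset A\times B$.
\end{enumerate}
We call an $\HH$-complex {\bf simply contractible} if its map to a point is simple. By (S1), any inclusion between two such complexes is simple.

\section{Flow Paths}\label{sec:paths}

From now on $\G$ is a discrete group acting regularly \cite[Chapter III.1]{bredon} on $X$, with finite quotient. Thus $Y=X/\G$ is a finite simplicial complex, the projection $X\to Y$ is simplicial and injective on each simplex, and simplices with the same image lie in one orbit. In particular, the stabiliser $\G_x$ fixes every face of $x$.

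Fix an acyclic partial matching $\Sigma$ on $Y$. This is a set of disjoint pairs $(y>y')$, with $y'$ a facet of $y$, admitting no closed gradient path. By \cite[Theorem 11.2]{kozlov}, there is an injective integer-valued {\bf height} $h$ on the simplices of $Y$ which increases with the face order and satisfies $h(y)=h(y')+1$ for all $(y>y')\in\Sigma$. We pull $h$ back to $X$. Let $\tS$ be the set of all pairs $(x>x')$ in $X$ which lie over pairs of $\Sigma$.

\begin{defn}
The matching $\Sigma$ is {\bf weakly compatible} if $\G_x=\G_{x'}$ for all $(x>x')\in\tS$.
\end{defn}

We assume this throughout. As in \cite[Lemma 8.2]{yn}, each simplex lying over a matched simplex then belongs to exactly one pair of $\tS$. Indeed, a lift $x$ of $y$ has a unique face $x'$ over $y'$, and every lift of $y'$ is a translate of $x'$. If also $gx>x'$, then $gx'=x'$, whence $gx=x$.

Adjoin to the face poset of $X$ a greatest element $\top$ and a least element $\bot$, fixed by $\G$ and of heights $+\infty$ and $-\infty$. Let $S$ be any $\G$-invariant subset of $\tS$. Elements which lie in no pair of $S$ are {\bf $S$-critical}; these include $\top$ and $\bot$.

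\begin{defn}
An {\bf $S$-path} is a sequence $(a_0,\dots,a_n)$, with $a_{i-1}\ne a_{i+1}$ throughout, in which each step satisfies either $a_i>a_{i+1}$ or $(a_{i+1}>a_i)\in S$. The $S$-paths are the morphisms of a category $\Loc_S$, where the composite $\zeta\cdot\xi$ follows $\zeta$ by $\xi$ and cancels any backtracking. The preorder $\two$ on $\Loc_S(w,z)$ is generated by the {\em elementary relations}
\begin{equation}\label{eq:elem}
\alpha\cdot(a,b)\cdot\beta\ \two\ \alpha\cdot(a,e,b)\cdot\beta\qquad\text{for }a>e>b.
\end{equation}
The {\bf flow category} $\Flo_S[X]$ is the full subcategory on the $S$-critical simplices.
\end{defn}

This is the flow category of \cite{nanda,yn}. The entrance path category used there is free on the relations $a>b$, so the morphisms of its localisation are reduced words. The ladder diagrams defining their order decompose into relations \eqref{eq:elem}, each of which is itself a ladder. Paths between simplices never meet $\top$ or $\bot$. The category $\Flo_\Sigma[Y]$ is defined in the same way.

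An {\bf $S$-block} is a pair of $S$ or a single $S$-critical element. Different orbits of blocks occupy disjoint intervals of heights, and no step joins two different blocks of one orbit. This gives the first of the following facts. The second follows from the first, since each step $(a,b)$ from a simplex has $\G_a\le\G_b$ and finitely many choices of $b$.
\begin{enumerate}
\item[(P1)] An $S$-path visits blocks in order of strictly decreasing height. It meets at most one block in each orbit, and does so in one consecutive run.
\item[(P2)] Only finitely many $S$-paths start at a given simplex $a$, and $\G_a$ fixes them all. The $S$-paths starting at $\top$ fall into finitely many orbits.
\end{enumerate}

The {\bf trace} $\zeta_\kappa$ of a path $\zeta$ on a block $\kappa$ is its subsequence of entries in $\kappa$. By (P1), a path is determined by its traces. The possible traces form a poset $Q_\kappa$. For $\kappa=\{c\}$ this is $\varnothing<(c)$. For $\kappa=\{x>x'\}$ it has five elements on three levels,
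\[
\varnothing,\ (x',x)\quad<\quad(x),\ (x')\quad<\quad(x,x'),
\]
each element lying below all those on higher levels.

\begin{prop}\label{prop:order}
Let $w\ne z$ be $S$-critical. Taking traces identifies $\Loc_S(w,z)$, as an ordered set, with a downward closed subset of $\prod_\kappa Q_\kappa$, where $\kappa$ ranges over the blocks other than $\{w\}$ and $\{z\}$.
\end{prop}
\begin{proof}
In \eqref{eq:elem} the pair $(a>b)$ is not in $S$, so no cancellation occurs on the left side. If $e$ shares a block with neither $a$ nor $b$, then the trace on its block changes from $\varnothing$ to $(e)$. If $(a>e)=(x>x')\in S$, then the trace changes from $(x)$ to $(x,x')$, or from $(x',x)$ to $(x')$. If $(e>b)=(x>x')\in S$, then it changes from $(x')$ to $(x,x')$, or from $(x',x)$ to $(x)$. No other trace changes. Hence taking traces preserves order.

Conversely, take a path $\xi$ and lower one of its traces along a covering relation of $Q_\kappa$. Either we delete an entry $e$ from a run $a>e>b$, or we replace a nonempty trace by one whose first entry is no larger and whose last entry is no smaller in the face order. In both cases the result $\xi'$ is a path. The changes listed above exhaust the covering relations, and $\xi'\two\xi$ is the corresponding elementary relation. By induction, any tuple below the traces of $\xi$ comes from a path $\zeta$ with $\zeta\two\xi$.
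\end{proof}

Here is an immediate consequence, for $S$-critical $w$, $c$ and $z$.
\begin{enumerate}
\item[(P3)] Composition is an isomorphism from $\Loc_S(w,c)\times\Loc_S(c,z)$ onto the poset of paths in $\Loc_S(w,z)$ which pass through $c$. This poset is upward closed.
\end{enumerate}

\section{The Morse Complex of Groups}\label{sec:mcog}

We now check that the construction of \cite[Section 7]{yn} needs only weak compatibility. Choose a lift $\lambda(y)$ of each simplex of $Y$, and for each $y>y'$ a {\em transfer element} $\sigma(y,y')\in\G$ such that $\sigma(y,y')^{-1}\lambda(y')$ is a face of $\lambda(y)$. The complex of groups $\F$ has $\F y=\G_{\lambda(y)}$, and sends $y>y'$ to conjugation by $\sigma(y,y')$. So weak compatibility says exactly that $\F$ sends the pairs of $\Sigma$ to isomorphisms.

Put $\sigma(y',y)=\sigma(y,y')^{-1}$ for $(y>y')\in\Sigma$. For a $\Sigma$-path $\zeta=(y_0,\dots,y_n)$, put $\sigma(\zeta)=\sigma(y_{n-1},y_n)\cdots\sigma(y_0,y_1)$. Every step lifts uniquely to $X$ once its starting point is lifted. Hence $\zeta$ has a unique lift starting at $g\lambda(y_0)$, and by induction on $n$ this lift ends at
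\begin{equation}\label{eq:end}
g\,\sigma(\zeta)^{-1}\lambda(y_n).
\end{equation}
The two sides of \eqref{eq:elem} lift to the two sides of an elementary relation. So $\zeta\two\xi$ implies that their lifts have the same endpoint, and thus that $\sigma(\zeta)\sigma(\xi)^{-1}\in\F y_n$. By (P2), conjugation by $\sigma(\zeta)$ maps $\F y_0$ into $\F y_n$.

\begin{defn}
The {\bf Morse complex of groups} $\M$ over $\Flo_\Sigma[Y]$ assigns the group $\F y$ to a critical simplex $y$, conjugation by $\sigma(\zeta)$ to a path $\zeta$, and the element $\sigma(\zeta)\sigma(\xi)^{-1}$ to a relation $\zeta\two\xi$. The monomorphism $\Psi$ consists of the inclusions $\M y\le\G$ and the elements $\sigma(\zeta)$.
\end{defn}

Since $\sigma(\zeta\cdot\xi)=\sigma(\xi)\sigma(\zeta)$, the cocycle and coherence axioms hold with trivial twisting elements for composites. The {\bf development} $\D(\M,\Psi)$ has objects $(y,g\M y)$. Each $\zeta:y\to z$ gives morphisms
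\[
(\zeta,g\M y):(y,g\M y)\to(z,g\sigma(\zeta)^{-1}\M z),
\]
which are ordered and composed as in $\Flo_\Sigma[Y]$, and $\G$ acts on the cosets from the left.

\begin{prop}\label{prop:dev}
The development $\D(\M,\Psi)$ is $\G$-equivariantly isomorphic to $\Flo_{\tS}[X]$.
\end{prop}
\begin{proof}
Send $(y,g\M y)$ to $g\lambda(y)$, and $(\zeta,g\M y)$ to the lift of $\zeta$ which starts there. By \eqref{eq:end} and uniqueness of lifts, this is an equivariant functor which is bijective on objects and morphisms. It preserves and reflects order because elementary relations both lift and project.
\end{proof}

For compatible matchings this isomorphism is due to \cite[Section 8]{yn}. There the transfer elements are multiplied along zigzags rather than along single steps. Those products also satisfy \eqref{eq:end}, so the two developments agree.

\section{The Arrow Poset}\label{sec:arr}

Write $\C=\Flo_{\tS}[X]$.

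\begin{defn}
The {\bf arrow poset} $\Arr=\Arr[\C]$ is the set of all morphisms of $\C$, identities included, where $\zeta\le\xi$ if $\alpha\cdot\zeta\cdot\beta\two\xi$ for some morphisms $\alpha$ and $\beta$.
\end{defn}

This depends only on $\C$ as a poset-enriched category with $\G$-action. By (P3), a path $\zeta:c\to d$ satisfies $\zeta\le\xi$ exactly when $\xi$ passes through $c$ and $d$, and its segment $\xi_{cd}$ between them satisfies $\zeta\two\xi_{cd}$. In particular $\le$ is a partial order. By (P2) there are finitely many orbits, the stabiliser of $\zeta$ is $\G_c$, and $\Arr_{\le\zeta}$ is finite and fixed pointwise by $\G_c$. We write
\[
(E_\zeta,\partial E_\zeta)=\big(|\C(c,d)_{\ge\zeta}|,\ |\C(c,d)_{>\zeta}|\big),
\]
which is a finite cone with trivial $\G_c$-action.

\begin{prop}\label{prop:B}
The space $\BB\C$ is $\G$-homeomorphic to $|\Arr|$.
\end{prop}
\begin{proof}
Order the space $T=\coprod_{c,d}|\C(c,d)|$ by setting $p\preceq a\cdot p\cdot b$ for all composable points $a,p,b$. By (P3) the factors $a$ and $b$ are unique, so $T$ is the twisted arrow category of the topological category associated to $\C$. Edgewise subdivision \cite[Appendix 1]{segal} gives a natural, and hence equivariant, homeomorphism $\BB\C\cong\BB T$.

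A point of $\BB T$ is a chain $p_0\prec\dots\prec p_k$ with positive weights of sum one. Let $\pi$ send it to $\min(p_0)\in\Arr$. Since $p\preceq p'$ implies $\min(p)\le\min(p')$, the preimage of an upward closed set $V$ is the classifying space of the subcomplex $\min^{-1}(V)$ of $T$, and so is a subcomplex of $\BB T$.

Fix $\zeta:c\to d$. The points of $T$ with $\min\ge\zeta$ are the composites $a\cdot p\cdot b$ with $p\in E_\zeta$. They form the topological poset $E_\zeta\times U$, where $E_\zeta$ is trivially ordered and $U$ is the poset of pairs $(a,b)$. The pair of identities is both an isolated point and the least element of $U$. Writing $U'$ for its complement, we get $\BB U=\Cone(\BB U')$. Thus
\[
\pi^{-1}(\Arr_{\ge\zeta})=E_\zeta\times\BB U,\qquad \pi^{-1}(\Arr_{>\zeta})=\partial E_\zeta\times\BB U\cup E_\zeta\times\BB U'.
\]
This pair is a product of $\G_c$-cones, so Lemma \ref{lem:cone} applies.
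\end{proof}

An $n$-simplex of the geometric nerve $\Delta\C$ consists of objects $c_0,\dots,c_n$ and morphisms $\zeta_{ij}:c_i\to c_j$ for $i\le j$, with $\zeta_{ii}$ the identity and $\zeta_{ik}\two\zeta_{ij}\cdot\zeta_{jk}$.

\begin{prop}\label{prop:nerve}
The space $|\Delta\C|$ is $\G$-homotopy equivalent to $|\Arr|$.
\end{prop}
\begin{proof}
Let $\mathcal S$ be the category of simplices of $\Delta\C$. The last vertex map $|\mathcal S|\to|\Delta\C|$ is a homotopy equivalence on all fixed sets, since its construction commutes with taking fixed points. Sending a simplex to $\zeta_{01}\cdot\zeta_{12}\cdots\zeta_{n-1,n}$ defines an equivariant functor $\mathcal S\to\Arr$.

Its comma category over $\xi$ is the category of simplices of $\Delta\C_\xi$, where $\C_\xi\subset\C$ has the critical entries of $\xi$ as objects and the paths $\zeta\le\xi$ as morphisms. If $d$ is the target of $\xi$, then every poset $\C_\xi(c,d)$ has a greatest element $\xi_{cd}$, which is the identity for $c=d$. A poset-enriched category with such an object $d$ has contractible geometric nerve \cite[Section 2.1]{nanda}. Any subgroup $\HH$ which fixes $\xi$ fixes $\C_\xi$ pointwise. So Quillen's Theorem A \cite{quillen} shows that $|\mathcal S|^{\HH}\to|\Arr|^{\HH}$ is a homotopy equivalence for every $\HH\le\G$. By the equivariant Whitehead theorem, both maps out of $|\mathcal S|$ are $\G$-homotopy equivalences.
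\end{proof}

\begin{rem}
The geometric nerve is too large to serve in a homeomorphism theorem. For a triangulated surface with the empty matching, it already has nondegenerate 3-simplices.
\end{rem}

\section{Two-Sided Pairs}\label{sec:two}

For $(x>x')\in\tS$, the vertex $x\setminus x'$ of the link $\Lk(x')$ is fixed by $\G_{x'}=\G_x$.

\begin{defn}\label{def:two}
A fixed vertex $v$ of an $\HH$-complex $L$ is a {\bf pole} if there are an $\HH$-complex $N$ and an $\HH$-PL homeomorphism $L\to S^0*N$ which takes $v$ into $S^0$. Here $\HH$ acts trivially on $S^0$, and $N$ may be empty. The pair $(x>x')\in\tS$ is {\bf two-sided} if $x\setminus x'$ is a pole of the $\G_x$-complex $\Lk(x')$.
\end{defn}

Let $V$ be a finite-dimensional orthogonal representation of $\HH$ with finite image. A {\em linear sphere} in $V$ is an invariant compact polyhedron in $V\setminus\{0\}$ which meets each ray from the origin exactly once. We call the action on $X$ {\bf locally linear} if the link of each simplex $x$ is $\G_x$-PL homeomorphic to a linear sphere.

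For free actions, this holds on every PL manifold without boundary. It also holds for an invariant smooth triangulation of a smooth proper action on a manifold without boundary. In that case the tangent cones of the cofaces of $x$, taken at its barycentre, give a complete simplicial fan in the normal representation, and the unit vectors on its rays span a linear sphere isomorphic to $\Lk(x)$. Every smooth action of a finite group admits such a triangulation \cite{illman78}.

\begin{prop}\label{prop:linear}
If the action is locally linear, then every pair of $\tS$ is two-sided.
\end{prop}
\begin{proof}
Let $v$ be a fixed point of a linear sphere $L\subset V$. Then $L'=\{v,-v\}*(L\cap v^\perp)$ is another linear sphere. Triangulate both invariantly, with $v$ as a vertex. The cones on their simplices form two complete fans. The common refinement of these fans cuts $L$ and $L'$ into convex cell complexes with equivariantly isomorphic face posets, and $v$ corresponds to $v$. Their barycentric subdivisions are therefore equivariantly isomorphic.
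\end{proof}

A {\bf product structure} on a triad $(A;A_0,A_1)$ of $\HH$-complexes is an $\HH$-PL homeomorphism $A\to A_0\times I$ which sends each $a\in A_0$ to $(a,0)$ and carries $A_1$ onto $A_0\times\{1\}\cup(A_0\cap A_1)\times I$.

\begin{lemma}\label{lem:pole}
Let $v$ be a pole of $L$. In $\sd L$, let $L_0$ be the closed star of $v$ and $L_1$ the union of the simplices which miss $v$. Then $(\Cone L;L_0,L_1)$ has a product structure.
\end{lemma}
\begin{proof}
Let $\psi$ be affine on the simplices of $L$, with value $0$ at $v$ and $1$ at the other vertices. Take $0<\epsilon<1$. Moving the barycentres of the proper cofaces of $v$ to the level $\epsilon$ identifies $(L;L_0,L_1)$ with $(L;\{\psi\le\epsilon\},\{\psi\ge\epsilon\})$.

Let $\psi'$ be affine on the simplices of $S^0*N\cong L$, with value $0$ at $v$, $1$ on $N$ and $2$ at the other pole. Choose an invariant subdivision on whose simplices both functions are affine, and take $\epsilon$ below their values at all its vertices other than $v$. The level $\epsilon$ of either function cuts the corner $v$ off each proper coface of $v$, and misses all other simplices. The two resulting cell complexes are equivariantly isomorphic, so we may replace $\psi$ by $\psi'$.

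Now $\{\psi'\ge\epsilon\}$ is a cone on $N$ with a collar $N\times I$ attached, whose free end is $\{\psi'=\epsilon\}$. Since $L_0$ is the cone on $L_0\cap L_1\cong N$, the identification $L_0=L_0\times\{0\}$ extends to an $\HH$-PL homeomorphism
\[
L\longrightarrow L_0\times\{0,1\}\ \cup\ (L_0\cap L_1)\times I.
\]
Finally, $L_0\times I$ is the cone on the right side with apex $(v,\frac12)$, and we extend by coning.
\end{proof}

\section{Cancelling an Orbit of Pairs}\label{sec:cancel}

For an invariant $S\subset\tS$ and distinct $S$-critical elements $w,z$, put $W_S(w,z)=|\Loc_S(w,z)|$. By (P2) this is a $(\G_w\cap\G_z)$-complex, and it is finite with trivial action if $w$ is a simplex. For each $S$-critical simplex $c\ne w,z$, let $s_c:W_S(w,z)\to I$ be affine on simplices, with value $1$ at paths through $c$ and $0$ at all other paths.

\begin{defn}
The space of {\bf broken paths} $\partial W_S(w,z)$ is the subcomplex on which $s_c=1$ for some $c$.
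\end{defn}

Realisation preserves finite products up to PL homeomorphism. So Proposition \ref{prop:order} identifies $W_S(w,z)$ with the union, over all paths $\xi$, of the boxes $\prod_\kappa|(Q_\kappa)_{\le\xi_\kappa}|$, and $s_c$ is the coordinate of the block $\{c\}$. This has a useful consequence.
\begin{enumerate}
\item[(P4)] The nonzero coordinates $s_c$ of a point may be replaced by arbitrary values in $I$, keeping all other coordinates fixed, without leaving $W_S(w,z)$.
\end{enumerate}

\begin{lemma}\label{lem:collar}
Let $m=\max_c s_c$. There is an equivariant PL homeomorphism from $\partial W_S(w,z)\times[\frac12,1]$ onto $\{m\ge\frac12\}$ which sends $(p,1)$ to $p$, and under which $m$ is the second coordinate.
\end{lemma}
\begin{proof}
Send $(p,t)$ to the point obtained from $p$ by replacing each $s_c$ with $\max(s_c/2,\,s_c-1+t)$. This is allowed by (P4). The inverse sets $t=m$ and replaces each $s_c$ with $\min(2s_c,\,s_c+1-t)$.
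\end{proof}

Now let $S'=S\sqcup O$, where $O$ is one orbit of pairs in $\tS$, and let $w\ne z$ be $S'$-critical. Write $W=W_S(w,z)$ and $W'=W_{S'}(w,z)$. For $(x>x')\in O$, put
\[
A=W_S(w,x'),\quad A_0=\{s_x=1\}\subset A,\qquad B=W_S(x,z),\quad B_0=\{s_{x'}=1\}\subset B.
\]
Let $A_1\subset A$, $B_1\subset B$ and $R\subset W$ be the loci on which $s_c=1$ for some $S'$-critical $c$. Finally, set
\[
K^x=A\times B,\qquad K_i^x=A_i\times B\cup A\times B_i\quad(i=0,1).
\]

\begin{lemma}\label{lem:glue}
The complex $W'$ is the union of $W$ and pairwise disjoint copies of the $K^x$, with $W\cap K^x=K_0^x$. Moreover,
\[
\partial W=R\cup\bigcup_xK^x_0,\qquad\partial W'=R\cup\bigcup_xK_1^x,\qquad R\cap K^x=K_0^x\cap K_1^x.
\]
\end{lemma}
\begin{proof}
The $S$-paths are those $S'$-paths which do not have trace $(x',x)$ on any pair of $O$. The two orders agree on them, because the other four traces form the poset $Q_{\{x\}}\times Q_{\{x'\}}$. So $W$ is a full subcomplex of $W'$.

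An $S$-path $\alpha:w\to x'$ meets the pairs of $O$ only in its final run, which is $(x')$ or $(x,x')$. An $S$-path $\beta:x\to z$ meets them only in its initial run, which is $(x)$ or $(x,x')$. The trace of $\alpha\cdot(x',x)\cdot\beta$ on $\{x,x'\}$ is as follows:
\[
\begin{array}{c|cc}
& x'\notin\beta & x'\in\beta\\ \hline
x\notin\alpha & (x',x) & (x')\\
x\in\alpha & (x) & (x,x')
\end{array}
\]
Its other traces are those of $\alpha$ and $\beta$. Conversely, an $S'$-path meeting $\{x,x'\}$ enters this block from an element greater than $x'$ and leaves it for one less than $x$, so the table recovers $\alpha$ and $\beta$ from it. By Proposition \ref{prop:order}, this identifies $\Loc_S(w,x')\times\Loc_S(x,z)$ with the poset of $S'$-paths which meet $\{x,x'\}$. These posets are disjoint for different $x$ by (P1).

The traces $\varnothing$ and $(x',x)$ are incomparable, so a chain containing a path with trace $(x',x)$ lies in $K^x$. Thus $W$ and the $K^x$ cover $W'$. A chain in $K^x$ lies in $W$ exactly when its least member has $x\in\alpha$ or $x'\in\beta$, so $W\cap K^x=K_0^x$. This is also the locus in $W$ where $s_x=1$ or $s_{x'}=1$. The three formulas follow, since all our identifications preserve $s_c$ for $S'$-critical $c$.
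\end{proof}

\begin{prop}\label{prop:cancel}
Let $\Gamma=\G_w\cap\G_z$. Suppose that the triads $(A;A_0,A_1)$ have product structures which are permuted by $\Gamma$ as $x$ varies, or that the triads $(B;B_0,B_1)$ do. Then $(W,\partial W)$ and $(W',\partial W')$ are $\Gamma$-PL homeomorphic.
\end{prop}
\begin{proof}
We treat the first case; for the second, exchange the roles of $(A,s_x)$ and $(B,s_{x'})$. The plan is to recognise $K^x$ as the region under the graph of a function on $K_0^x$, and then to absorb this region into a collar.

Put $T=A_0\times B$, so that $K^x\cong T\times I$, and let $r$ be the coordinate in $I$. On $T$, let $q=s_{x'}$ and let $n$ be the maximum of the $s_c$ over $S'$-critical $c$. Then
\[
K_0^x=\{r=0\}\cup\{q=1\},\qquad K_1^x=\{r=1\}\cup\{n=1\}.
\]

{\em Step 1.} Choose a PL self-homeomorphism of the square with coordinates $(q,r)$ which fixes the side $\{q=0\}$ pointwise, carries $\{r=0\}\cup\{q=1\}$ onto $\{r=0\}$, and carries $\{r=1\}$ onto $\{q=1\}\cup\{r=1\}$. By (P4), we may apply it to the coordinates $(q,r)$ of $T\times I$. This gives a PL self-homeomorphism which preserves $n$. After applying it we have
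\[
K_0^x=\{r=0\},\qquad K_1^x=\{r=1\}\cup\{m=1\},\qquad\text{where }m=\max(q,n).
\]

{\em Step 2.} The proof of Lemma \ref{lem:collar}, applied to the coordinates $s_c$ with $c\ne x$, identifies $\{m\ge\frac12\}\subset T$ with $\{m=1\}\times[\frac12,1]$. Choose a PL homeomorphism from the rectangle $[\frac12,1]\times I$, with coordinates $(m,r)$, onto its triangle $\{r\le2-2m\}$, which fixes the sides $\{m=\frac12\}$ and $\{r=0\}$ pointwise. It takes the other two sides onto the hypotenuse. Apply it where $m\ge\frac12$, and the identity elsewhere. Using Step 1 to regard $\rho=\min(1,2-2m)$ as a function on $K^x_0$, we obtain
\[
K^x\cong\{(p,r)\in K_0^x\times I\mid r\le\rho(p)\}.
\]
Here each $p\in K_0^x$ corresponds to $(p,0)$, and $K_1^x$ to the graph of $\rho$. In particular, $\rho$ vanishes exactly on $K_0^x\cap K_1^x$.

{\em Step 3.} Do this for every $x$, with the same two planar homeomorphisms. By Lemma \ref{lem:glue}, $\rho$ extends by zero over $R$ to an invariant PL function $\partial W\to I$, and
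\[
W'\cong W\cup\{(p,r)\in\partial W\times I\mid r\le\rho(p)\},
\]
with $\partial W'$ corresponding to the graph of $\rho$. Reparametrise the collar of Lemma \ref{lem:collar} as $\partial W\times[-1,0]$, with $\partial W$ at level $0$. The PL map
\[
(p,t)\longmapsto\big(p,\ t+\max(0,\,t+\rho(p))\big)
\]
carries $\{p\}\times[-1,0]$ homeomorphically onto $\{p\}\times[-1,\rho(p)]$ and fixes the level $-1$. Extended by the identity, it is a PL homeomorphism $(W,\partial W)\to(W',\partial W')$. All three steps commute with $\Gamma$.
\end{proof}

We apply this twice, cancelling the orbits in opposite orders.

\begin{prop}\label{prop:ends}
\begin{enumerate}
\item For every invariant $S\subset\tS$ and every $S$-critical simplex $c$, the complex $W_S(c,\bot)$ is a PL ball of dimension $\dim c$ with boundary $\partial W_S(c,\bot)$.
\item If all pairs of $\tS$ are two-sided, then $(W_{\tS}(\top,c),\partial W_{\tS}(\top,c))$ is a PL $\G_c$-cone for every critical simplex $c$, and $\partial W_{\tS}(\top,\bot)$ is $\G$-PL homeomorphic to $X$.
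\end{enumerate}
\end{prop}
\begin{proof}
For $w>z$, the poset $\Loc_\varnothing(w,z)$ consists of the chains strictly between $z$ and $w$, including the empty chain. So $W_\varnothing(w,z)$ is the cone on $\partial W_\varnothing(w,z)$, and
\[
\partial W_\varnothing(c,\bot)=\sd^2\partial c,\qquad\partial W_\varnothing(\top,c)=\sd^2\Lk(c),\qquad\partial W_\varnothing(\top,\bot)=\sd^2X.
\]
It therefore suffices to check the hypothesis of Proposition \ref{prop:cancel} as orbits are added to the empty matching.

For (1), take $(w,z)=(c,\bot)$ and add the orbits of $S$ in order of decreasing height. When the orbit of $(x>x')$ is added, nothing lower has been matched, so $B=W_\varnothing(x,\bot)$. Then $(B;B_0,B_1)$ is the triad of Lemma \ref{lem:pole} for $L=\sd\partial x$, with $v$ the barycentre of $x'$. This is a pole, because $\partial x$ is the join of $\partial x'$ with the two points $v$ and $x\setminus x'$. The group $\G_c$ acts trivially on the path spaces, so there is no equivariance to check.

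For (2), take $w=\top$ and $z\in\{c,\bot\}$, and add the orbits of $\tS$ in order of increasing height. Now $A=W_\varnothing(\top,x')$ at each stage, and $(A;A_0,A_1)$ is the triad of Lemma \ref{lem:pole} for $L=\sd\Lk(x')$ and $v=x\setminus x'$. This is a pole by hypothesis. Choose a $\G_x$-equivariant product structure for one pair in the orbit, and translate it to the others.
\end{proof}

Nanda \cite[Section 1]{nanda} proposed calling a matching {\em Morse--Smale} if its nonempty morphism posets realise to manifolds of the expected dimension. As a by-product, every acyclic matching on a finite simplicial complex has this property.

\begin{cor}\label{cor:ms}
For distinct critical simplices $c$ and $d$, the complex $W_{\tS}(c,d)$ is either empty or a compact PL manifold of dimension $\dim c-\dim d-1$ with boundary $\partial W_{\tS}(c,d)$.
\end{cor}
\begin{proof}
Write $W^\circ=W_{\tS}\setminus\partial W_{\tS}$. By (P3), the open subset of the sphere $\partial W_{\tS}(c,\bot)$ on which $s_b<1$ for all $b\ne d$ is $W^\circ(c,d)\times W^\circ(d,\bot)$. The second factor is an open ball of dimension $\dim d$. If the product of a polyhedron with an open ball is a PL manifold, then so is the polyhedron, since join factors of PL spheres are PL spheres. Apply this first to $W^\circ(c,d)$ and then to its open subset $\partial W_{\tS}(c,d)\times(\frac12,1)$. The collar of Lemma \ref{lem:collar} completes the proof.
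\end{proof}

\section{Equivariant Homeomorphism}\label{sec:main}

We can now prove the theorem from the Introduction.

\begin{thm}\label{thm:main}
Let a discrete group $\G$ act regularly on $X$ with finite quotient, let $\Sigma$ be a weakly compatible acyclic partial matching on the quotient, and let $\D=\D(\M,\Psi)$. Then $\BB\D$ is $\G$-homeomorphic to $|\Arr[\D]|$ and $\G$-homotopy equivalent to $|\Delta\D|$. Moreover:
\begin{enumerate}
\item there is a simple $\G$-homotopy equivalence $X\to|\Arr[\D]|$;
\item if all pairs of $\tS$ are two-sided, there is a $\G$-PL homeomorphism $X\to|\Arr[\D]|$;
\item if the action is locally linear, then all pairs of $\tS$ are two-sided.
\end{enumerate}
\end{thm}

We identify $\D$ with $\C$ by Proposition \ref{prop:dev}. The comparisons of classifying spaces are then Propositions \ref{prop:B} and \ref{prop:nerve}, and (3) is Proposition \ref{prop:linear}.

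For the rest, let $\Omega$ be the poset of $\tS$-paths from $\top$ to $\bot$ which pass through a critical simplex, so that $Z:=|\Omega|=\partial W_{\tS}(\top,\bot)$. Let $\pi:\Omega\to\Arr$ send a path to its segment between the first and last critical simplices. This map is equivariant, and it preserves order by (P3). Extend it to $Z$ by $\pi(p)=\pi(\min p)$.

For $\zeta:c\to d$, we have $\pi(\omega)\ge\zeta$ exactly when $\omega=\alpha\cdot\xi\cdot\beta$ with $\zeta\two\xi$. Equality holds exactly when $\xi=\zeta$ and neither $\alpha$ nor $\beta$ is broken. So, in the notation of Lemma \ref{lem:cone},
\begin{equation}\label{eq:handle}
Z(\zeta)=W_{\tS}(\top,c)\times E_\zeta\times W_{\tS}(d,\bot),
\end{equation}
and $\partial Z(\zeta)$ consists of the points with at least one coordinate in the subspace $\partial$ of its factor. The stabiliser $\G_c$ acts trivially on the last two factors, which are finite cones by Proposition \ref{prop:ends}(1).

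\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Proposition \ref{prop:ends}(2), the first factor in \eqref{eq:handle} is a PL $\G_c$-cone. Hence so is $(Z(\zeta),\partial Z(\zeta))$, and Lemma \ref{lem:cone} gives a $\G$-PL homeomorphism $Z\cong|\Arr|$. The same proposition gives a $\G$-PL homeomorphism $X\cong Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We establish three claims. For the first two, add the orbits of $\tS$ to the empty matching in order of increasing height, and use the notation of Lemma \ref{lem:glue} with $w=\top$. At each stage $A=W_\varnothing(\top,x')$ and the star $A_0$ are $\G_x$-cones, while $B$ is finite with trivial $\G_x$-action. So $K_0^x\subset K^x$ is simple by (S1) and (S3).

\smallskip
{\em Claim 1: for each critical simplex $c$, the $\G_c$-complex $W_{\tS}(\top,c)$ is simply contractible.}
Take $z=c$. The nonempty $K^x$ fall into finitely many $\G_c$-orbits, and their stabilisers are the groups $\G_x\le\G_c$. By (S2), each inclusion $W\subset W'$ is simple. The initial complex $W_\varnothing(\top,c)$ is a cone.

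\smallskip
{\em Claim 2: there is a simple $\G$-homotopy equivalence $X\to Z$.}
Take $z=\bot$. By Proposition \ref{prop:ends}(1), $B$ is a ball with boundary $B_0\cup B_1$, and $B_0\cong W_S(x',\bot)$ is a ball of one dimension less with boundary $B_0\cap B_1$. The closed complement of a PL $k$-ball in a PL $k$-sphere is a ball \cite[Corollary 3.13]{rs}, so $B_1$ is a ball. Thus $B_1\subset B$ is simple, and so is $K_1^x\subset K^x$ by (S3). By (S2), both $\partial W$ and $\partial W'$ include simply into $R\cup\bigcup_xK^x$. The first complex $\partial W$ in this sequence is $\sd^2X$, and the last is $Z$.

\smallskip
{\em Claim 3: there is a simple $\G$-homotopy equivalence $Z\to|\Arr|$.}
Extend the orders on $\Arr$ and $\Omega$ to their disjoint union $P$ by declaring $\zeta<\omega$ whenever $\zeta\le\pi(\omega)$. We can build $|P|$ from $Z$ by adding the orbits of $\Arr$ from the bottom up, or from $|\Arr|$ by adding the orbits of $\Omega$ from the top down. A new vertex $\zeta$, respectively $\omega$, is attached by a cone on
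\[
|\Arr_{<\zeta}|*Z(\zeta),\qquad\text{respectively}\qquad|\Arr_{\le\pi(\omega)}|*|\Omega_{>\omega}|.
\]
In both joins, the stabiliser of the new vertex acts trivially on the first factor. In both, one factor is simply contractible: $Z(\zeta)$ by \eqref{eq:handle} and Claim 1, and $|\Arr_{\le\pi(\omega)}|$ because it is a cone. For any join $J*J'$, the inclusion into its cone is PL homeomorphic to
\[
J\times\Cone J'\ \cup\ \Cone J\times J'\ \subset\ \Cone J\times\Cone J'.
\]
So by (S3) and (S2), both $Z$ and $|\Arr|$ include simply into $|P|$.

\smallskip
Composing the equivalences of Claims 2 and 3 finishes the proof.
\end{proof}

\section{Two Examples}\label{sec:ex}

\subsection*{An Annulus}
Let $Y$ be a quadrilateral $abcd$, divided into two triangles by the diagonal $ac$. Reflecting in the sides $ad$ and $bc$, we let a finite dihedral group act on an annulus $X$ with quotient $Y$, so that the lifts of $ab$ form the inner circle.

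First take $\Sigma=\{abc>ac\}$. A lift of $ac$ has trivial stabiliser and its link consists of two points, so the lifted pairs are two-sided. The poset of paths from $acd$ to $c$ is
\begin{align*}
(acd,cd,c)\Leftarrow(acd,c)&\two(acd,ac,c)\\
&\Leftarrow(acd,ac,abc,c)\two(acd,ac,abc,bc,c).
\end{align*}
This is an arc whose endpoints are the broken paths, as Corollary \ref{cor:ms} predicts. Theorem (A) gives the development the equivariant homotopy type of a circle. Theorem \ref{thm:main} shows that $\BB\D$ is the annulus itself, with its given action.

Now enlarge $\Sigma$ by the pairs $(acd>cd)$, $(ad>d)$ and $(bc>c)$. The matching is still acyclic and weakly compatible, but the lifts of $(acd>cd)$ are not two-sided, because the relevant link is a single point. Only $a$, $b$ and $ab$ remain critical, and $\BB\D$ is the inner circle. So the hypothesis of Theorem \ref{thm:main}(2) cannot be dropped.

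\subsection*{A Nonlinear Sphere}
Stein \cite{stein} constructed a smooth action of the binary icosahedral group $\G$ on $S^7$ with exactly one fixed point. Triangulate it equivariantly \cite{illman78}, suspend, and subdivide twice. This gives a regular action on a PL 8-sphere $X$ whose fixed set $X^{\G}$ is an arc.

Choose an endpoint of this arc, and match each of its other vertices with the adjacent edge leading towards that endpoint. All of these simplices have stabiliser $\G$, so we obtain a weakly compatible acyclic matching on $X/\G$. Exactly one critical simplex is fixed by $\G$. Hence $|\Arr[\D]|^{\G}$ is a single point, and $\BB\D$ is not $\G$-homeomorphic to $X$. Thus local linearity cannot be replaced by the assumption that $X$ is a closed PL manifold.

\begin{thebibliography}{99}
\bibitem{barmak} J.~A. Barmak, On Quillen's Theorem A for posets, {\em J. Combin. Theory Ser. A} 118 (2011).
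\bibitem{benedetti} B. Benedetti, Smoothing discrete Morse theory, arXiv:1212.0885.
\bibitem{bredon} G.~E. Bredon, {\em Introduction to Compact Transformation Groups}, Academic Press, 1972.
\bibitem{bh} M.~R. Bridson and A. Haefliger, {\em Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{cl} M.~E. Calle and F. Liu, On the classifying space of a Morse flow category, arXiv:2603.23695.
\bibitem{cjs} R.~L. Cohen, J.~D.~S. Jones and G.~B. Segal, Morse theory and classifying spaces, preprint, 1995.
\bibitem{forman} R. Forman, Morse theory for cell complexes, {\em Adv. Math.} 134 (1998).
\bibitem{fourel} C. Fourel, Morse flow categories as exit path categories, arXiv:2605.27112.
\bibitem{freij} R. Freij, Equivariant discrete Morse theory, {\em Discrete Math.} 309 (2009).
\bibitem{hem} B.~G. Hem, The discrete flow category: structure and computation, arXiv:2310.12569.
\bibitem{illman74} S. Illman, Whitehead torsion and group actions, {\em Ann. Acad. Sci. Fenn. Ser. A I} 588 (1974).
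\bibitem{illman78} S. Illman, Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group, {\em Math. Ann.} 233 (1978).
\bibitem{jls} D. Jones, A. Lobb and D. Sch\"utz, Morse moves in flow categories, arXiv:1507.03502.
\bibitem{kozlov} D. Kozlov, {\em Combinatorial Algebraic Topology}, Springer, 2008.
\bibitem{luck} W. L\"uck, {\em Transformation Groups and Algebraic K-Theory}, Lecture Notes in Math. 1408, Springer, 1989.
\bibitem{nanda} V. Nanda, Discrete Morse theory and localization, {\em J. Pure Appl. Algebra} 223 (2019); arXiv:1510.01907.
\bibitem{ntt} V. Nanda, D. Tamaki and K. Tanaka, Discrete Morse theory and classifying spaces, {\em Adv. Math.} 340 (2018).
\bibitem{quillen} D. Quillen, Higher algebraic K-theory I, Lecture Notes in Math. 341, Springer, 1973.
\bibitem{rs} C.~P. Rourke and B.~J. Sanderson, {\em Introduction to Piecewise-Linear Topology}, Springer, 1972.
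\bibitem{sarkar} S. Sarkar, Grid diagrams and shellability, arXiv:0901.2156.
\bibitem{segal} G. Segal, Configuration-spaces and iterated loop-spaces, {\em Invent. Math.} 21 (1973).
\bibitem{stein} E. Stein, Surgery on products with finite fundamental group, {\em Topology} 16 (1977).
\bibitem{tt} D. Tamaki and H.~L. Tanaka, Stellar stratifications on classifying spaces, arXiv:1804.11274.
\bibitem{yn} N. Yerolemou and V. Nanda, Morse theory for complexes of groups, arXiv:2203.00539.
\end{thebibliography}

\end{document}
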